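\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}

\title{On 3-graphs with independent neighbourhoods and no large clique in a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We determine an infinite family of Tur\'an densities for 3-graphs with independent neighbourhoods. We prove that
\[\pi(J_t,F_{3,2})=\frac49\cdot\frac{t-2}{t-1}\qquad\text{for all } t\ge 29,\]
where $J_t$ is the 3-graph obtained by adding one common new vertex to every edge of the complete 2-graph on $t$ vertices. Falgas-Ravry and Vaughan showed that this density is $3/8$ for $t=4,5$, and asked whether it stays at $3/8$ for all larger $t$. For $t\ge29$ we also find the exact Tur\'an number and all extremal 3-graphs whenever $3(t-1)$ divides $2n$. These problems turn out to be unstable, which disproves a conjecture of the same authors.

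Our main tool is a structure theorem for $F_{3,2}$-free 3-graphs of Lagrangian density at least $3/7$, proved without computer assistance. It yields an analogue of the Erd\H os--Stone Theorem for all families that contain $F_{3,2}$ and have Tur\'an density above $3/7$. The cases $6\le t\le 28$ remain open, and we end by discussing them.
\end{abstract}

\section{Introduction}

A 3-graph has independent neighbourhoods if it contains no copy of the 3-graph $F_{3,2}$ with edges $123,124,125,345$. F\"uredi, Pikhurko and Simonovits~\cite{FPS1} proved the conjecture of Mubayi and R\"odl~\cite{MR} that $\pi(F_{3,2})=4/9$, and later obtained stability and the exact Tur\'an number for large $n$~\cite{FPS2}. Falgas-Ravry and Vaughan~\cite{FRV} then studied what happens when further 3-graphs are forbidden. Using Razborov's flag algebra calculus~\cite{Raz}, they proved among other things that
\[\pi(J_3,F_{3,2})=5/18\qquad\text{and}\qquad\pi(J_4,F_{3,2})=\pi(J_5,F_{3,2})=3/8.\]
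Here forbidding $J_t$ means that no link contains a clique on $t$ vertices. They asked whether $\pi(J_t,F_{3,2})=3/8$ for all $t\ge4$~\cite[Question~1]{FRV}, and conjectured that all Tur\'an problems for 3-graphs with independent neighbourhoods are stable~\cite[Conjecture~4]{FRV}. More recently, Chen, Qi, Yang and Zhao~\cite{CQYZ} found two further Tur\'an densities in this setting, $2/9$ and $3/8$, again with flag algebras. As far as we know, $\pi(J_t,F_{3,2})$ has not been determined for any $t\ge6$.

In this paper we determine it for all but finitely many $t$. In Section~3.1 we prove
\[\pi(J_t,F_{3,2})=\frac49\cdot\frac{t-2}{t-1}\qquad\text{for all }t\ge29,\]
together with an exact result. The construction behind the lower bound is simple, and it already has density greater than $3/8$ for $t\ge8$. The work lies in the upper bound. In Section~3.2 we extend the result to arbitrary families $\mathcal F$, and obtain
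\[\{\pi(\mathcal F): F_{3,2}\in\mathcal F\}\cap\left[\tfrac37,1\right]=\left\{\tfrac49\left(1-\tfrac1k\right):k\ge28\right\}\cup\left\{\tfrac49\right\}.\]
Above $3/7$, the value of $\pi(\mathcal F)$ is given by a parameter that plays the role of the chromatic number. In Section~3.3 we show that the $(J_t,F_{3,2})$ problem is unstable for every $t\ge 29$, so the stability conjecture is false.

All of these results come from one structure theorem: an optimally weighted $F_{3,2}$-free 3-graph of density at least $3/7$ has a set of vertices that meets every edge in exactly two vertices. The stability theorem of~\cite{FPS2} gives an approximate statement of this kind at density $4/9-o(1)$. Ours allows no exceptional edges and holds on an explicit interval. Like~\cite{MR,FPS1}, we exploit the fact that the links of the three vertices of an edge have no pair in common. We do not use the theorem $\pi(F_{3,2})=4/9$, and so obtain a new proof of it.

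The paper is organised as follows. Section~2 sets up notation and proves the structure theorem. Section~3 contains the Tur\'an results. In Section~4 we discuss the limits of the method, state a conjecture covering the remaining values of $t$, and summarise what is known.

\section{Weighted 3-graphs with independent neighbourhoods}

\subsection{Notation and preliminaries}

For a family $\mathcal F$ of 3-graphs, $\ex(n,\mathcal F)$ is the largest number of edges in a 3-graph on $n$ vertices with no subgraph in $\mathcal F$, and $\pi(\mathcal F)=\lim_{n\to\infty}\ex(n,\mathcal F)/\binom n3$. The 3-graph $J_t$ has vertex set $[t+1]$, and its edges are all the triples containing $t+1$. A \emph{blow-up} of a 3-graph replaces each vertex by a class of vertices, and each edge by all triples with one vertex in each of the three corresponding classes.

Let $G=(V,E)$ be a 3-graph. A set of vertices is \emph{independent} if it contains no edge. The \emph{joint neighbourhood} of $x$ and $y$ is $\Gamma(x,y)=\{z:xyz\in E\}$, which is empty if $x=y$. We regard the \emph{link} of $x$ both as a 2-graph and as the symmetric set of ordered pairs
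\[G_x=\{(y,z): xyz\in E\}.\]
If $G$ is $F_{3,2}$-free, then every $\Gamma(x,y)$ is independent. Equivalently,
\begin{equation}\label{threelinks}
G_x\cap G_y\cap G_z=\emptyset\qquad\text{for every edge }xyz.
\end{equation}
We write $\omega(G)$ for the largest order of a clique in a link of $G$, and $u_+$ for $\max(u,0)$.

A \emph{weighting} is a non-zero function $\nu:V\to[0,\infty)$. We view it as a measure on $V$, and use the same letter for the product measures on $V^2$ and $V^3$. Let $E^*\subseteq V^3$ be the set of ordered triples that form edges. The \emph{Lagrangian density} of $G$ is
\[\lambda(G)=\max_\nu\frac{\nu(E^*)}{\nu(V)^3},\]
and a weighting that attains the maximum is \emph{optimal}. We use three standard facts (see~\cite{FR,Keevash}). First, the uniform weighting shows that $|E|\le\lambda(G)|V|^3/6$. Second, if an optimal weighting $\nu$ is positive at $v$, then differentiating $\nu(E^*)-\lambda(G)\nu(V)^3$ with respect to $\nu(v)$ gives
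\begin{equation}\label{regular}
\nu(G_v)=\lambda(G)\,\nu(V)^2.
\end{equation}
Third, suppose $G$ has an edge. Put weight $1/3$ on a vertex whose link contains a clique of order $\omega(G)$, and spread weight $2/3$ evenly over that clique. This gives
\begin{equation}\label{star}
\lambda(G)\ge\frac49\left(1-\frac1{\omega(G)}\right).
\end{equation}

We also need the weighted form of the inequality of Caro and Wei~\cite{Caro,Wei}. The second assertion below is the theorem of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{carowei}
Let $H$ be a 2-graph on a set $A$ with no clique of order $k+1$, and let $\nu$ be a positive weighting with $\nu(A)=1$. Let $m(a)$ be the total weight of the vertices not adjacent to $a$, including $a$ itself. Then
\[\sum_{a\in A}\frac{\nu(a)}{m(a)}\le k\qquad\text{and}\qquad\sum_{a\in A}\nu(a)\bigl(1-m(a)\bigr)\le1-\frac1k.\]
\end{lemma}
\begin{proof}
Give each vertex $a$ an independent exponential clock of rate $\nu(a)$. Select $a$ if its clock rings first among the vertices not adjacent to $a$. This happens with probability $\nu(a)/m(a)$, and the selected vertices form a clique. Taking expectations proves the first inequality. The second follows from it by Cauchy--Schwarz.
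\end{proof}

The rest of Section~2 is devoted to the proof of our structure theorem.

\begin{theorem}\label{structure}
Let $G$ be an $F_{3,2}$-free 3-graph with $\lambda(G)\ge3/7$, and let $\nu$ be an optimal weighting that is positive at every vertex. Then there is a set $A\subseteq V$ with $\nu(A)=\frac23\nu(V)$ such that every edge of $G$ has exactly two vertices in $A$.
\end{theorem}

The set $A$ will be an independent set of maximum weight. We first show that when $A$ is large, every independent set not contained in $A$ is noticeably lighter than $A$. This allows us to apply Lemma~\ref{carowei} to all the edges that meet $A$. The edges that avoid $A$ are then handled by~\eqref{threelinks}.

\subsection{A heaviest independent set}

Fix $G$ and $\nu$ as in Theorem~\ref{structure}, and write $\lambda=\lambda(G)$. Let $A$ be an independent set of maximum weight, and let $B=V\setminus A$. Rescale $\nu$ so that $\nu(A)=1$. Then every joint neighbourhood has weight at most $1$. Put
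\[\sigma=\nu(B),\qquad K=\lambda(1+\sigma)^2,\qquad k=\max(\omega(G),28).\]
By~\eqref{regular} every link has weight $K$. By~\eqref{star} and the assumption $\lambda\ge\frac37=\frac49(1-\frac1{28})$,
\begin{equation}\label{Klower}
K\ge\frac49\left(1-\frac1k\right)(1+\sigma)^2\ge\frac37(1+\sigma)^2.
\end{equation}

We split the link of each vertex $v$ into parts, setting
\[\gamma(v)=\nu(G_v\cap A^2),\qquad\theta(v)=\nu\bigl(G_v\cap(A\times B)\bigr),\qquad\eta(v)=\nu(G_v\cap B^2),\]
and $c(v)=\gamma(v)+\theta(v)$. Summing $\nu(y)\nu(\Gamma(v,y))$ over $y\in A$ gives $c(v)$, and summing it over $y\in B$ gives $\theta(v)+\eta(v)$. Hence
\begin{equation}\label{basic}
\gamma(v)+2\theta(v)+\eta(v)=K,\qquad c(v)\le1,\qquad\theta(v)+\eta(v)\le\sigma.
\end{equation}
No edge lies inside $A$, so classifying the edges by their number of vertices in $B$ gives
\begin{equation}\label{total}
K(1+\sigma)=\nu(E^*)=\sum_{x\in B}\nu(x)\bigl(3c(x)+\eta(x)\bigr).
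\end{equation}

Finally, put $\eps=\sigma-K/2$. A vertex $a\in A$ has $\gamma(a)=0$, so~\eqref{basic} gives $K\le 2\sigma$ and
\begin{equation}\label{thetaA}
\theta(a)\ge K-\sigma=\sigma-2\eps\qquad\text{for all }a\in A.
\end{equation}
By~\eqref{Klower} and the inequality $(1+\sigma)^2\ge4\sigma$,
\begin{equation}\label{epsbound}
0\le\eps\le\eps_0(\sigma):=\sigma-\tfrac3{14}(1+\sigma)^2\le\sigma/7.
\end{equation}

\begin{lemma}\label{range}
We have $1/2\le\sigma\le1$. If $\sigma=1/2$, then every edge has exactly two vertices in $A$.
\end{lemma}
\begin{proof}
The triples of $E^*$ whose first vertex is in $A$ have weight $\sum_{a\in A}\nu(a)\nu(G_a)=K$. Every edge has at most two vertices in $A$, so $K\le\frac23\nu(E^*)=\frac23K(1+\sigma)$. Equality holds only if every edge has exactly two vertices in $A$. This proves the lower bound and the last assertion.

By the definition of $\lambda$ we have $\sum_{x\in B}\nu(x)\eta(x)=\nu(E^*\cap B^3)\le\lambda\sigma^3$. So~\eqref{basic} and~\eqref{total} give $\lambda(1+\sigma)^3\le3\sigma+\lambda\sigma^3$. As $\lambda\ge3/7$, it follows that $1+3\sigma+3\sigma^2\le7\sigma$. This says $(3\sigma-1)(\sigma-1)\le0$, so $\sigma\le 1$.
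\end{proof}

It therefore remains to prove that $\sigma=1/2$.

\subsection{A gap for the other independent sets}

We begin by showing that an independent set cannot be heavy on both sides of the partition.

\begin{lemma}\label{product}
Every independent set $I$ satisfies $\nu(I\cap A)\,\nu(I\cap B)\le\eps$.
\end{lemma}
\begin{proof}
Let $X=I\cap A$ and $Y=I\cap B$. We may assume that there is a vertex $a\in X$. A pair in $G_a$ lies inside neither $A$ nor $I$. So it either joins $A\setminus X$ to $Y$, or contains a vertex $y\in B\setminus Y$. Since $\nu(\Gamma(a,y))\le1$ for every $y$, we get
\[K=\nu(G_a)\le2\bigl(1-\nu(X)\bigr)\nu(Y)+2\bigl(\sigma-\nu(Y)\bigr)=2\sigma-2\nu(X)\nu(Y).\qedhere\]
\end{proof}

By the choice of $A$, every vertex of $B$ forms an edge with some pair from $A$. The next lemma turns this one edge into many.

\begin{lemma}\label{many}
Every $x\in B$ satisfies $1-\gamma(x)\le(1-\sigma+4\eps)^2+2\eps(1+\sigma)$.
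\end{lemma}
\begin{proof}
Since $\nu(x)>0$, the set $A\cup\{x\}$ is not independent, so there is an edge $xaa'$ with $a,a'\in A$. The set $A\times B$ has weight $\sigma$, so~\eqref{threelinks} gives $\theta(x)+\theta(a)+\theta(a')\le2\sigma$. By~\eqref{thetaA},
\[\theta(x)\le4\eps.\]

For $y\in B$ put $f(y)=\nu(\Gamma(x,y)\cap A)$ and $g(y)=\nu(\Gamma(x,y)\cap B)$. Then $0\le f(y)\le1$ and $\sum_{y\in B}\nu(y)f(y)=\theta(x)$. Also $f(y)g(y)\le\eps$, by Lemma~\ref{product}. Sum the inequality
\[1\le\bigl(1-f(y)\bigr)\bigl(1-f(z)\bigr)+f(y)+f(z)\]
over $(y,z)\in G_x\cap B^2$ with weights $\nu(y)\nu(z)$, and extend the sum of the first term to all of $B^2$. This gives
\[\eta(x)\le\bigl(\sigma-\theta(x)\bigr)^2+2\sum_{y\in B}\nu(y)f(y)g(y)\le\bigl(\sigma-\theta(x)\bigr)^2+2\sigma\eps.\]
Using~\eqref{basic} and $K=2\sigma-2\eps$, we obtain
\[1-\gamma(x)=1-2\sigma+2\eps+2\theta(x)+\eta(x)\le\bigl(1-\sigma+\theta(x)\bigr)^2+2\eps(1+\sigma).\]
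The lemma follows, because $\sigma\le1$ and $\theta(x)\le4\eps$.
\end{proof}

Now define
\[\delta=\begin{cases}1/28&\text{if }\sigma\le5/7,\\ 1/50&\text{if }5/7<\sigma\le3/4,\\ 0&\text{if }\sigma>3/4.\end{cases}\]

\begin{lemma}\label{gap}
Every independent set $I$ that meets $B$ satisfies $\nu(I)\le1-2\delta$.
\end{lemma}
\begin{proof}
For $\sigma>3/4$ this holds by the choice of $A$, so let $\sigma\le3/4$. Put $s=\nu(I\cap A)$ and take $x\in I\cap B$. The link of $x$ avoids $(I\cap A)^2$, so $s^2\le1-\gamma(x)$. By Lemma~\ref{many} and~\eqref{epsbound},
\[s^2\le\bigl(1-\sigma+4\eps_0(\sigma)\bigr)^2+2\eps_0(\sigma)(1+\sigma).\]
On $[1/2,3/4]$ we have $\eps_0'(\sigma)=1-\frac37(1+\sigma)\ge\frac14$. So both $\eps_0(\sigma)$ and the right-hand side above increase with $\sigma$. Evaluating them at $5/7$ and $3/4$ gives
\begin{align*}
\eps&\le\tfrac{29}{343}<0.085, & s^2&\le\left(\tfrac{214}{343}\right)^2+\tfrac{696}{2401}<0.68<0.825^2 &&\text{if }\sigma\le5/7,\\
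\eps&\le\tfrac3{32}, & s^2&\le\left(\tfrac58\right)^2+\tfrac{21}{64}=\tfrac{23}{32}<0.848^2&&\text{if }\sigma\le3/4.
\end{align*}

If $s\le1/7$, then $\nu(I)\le\frac17+\sigma\le\frac{25}{28}<1-2\delta$. If $s>1/7$, we use the bound $\nu(I)\le s+\eps/s$ from Lemma~\ref{product}. This bound is a convex function of $s$, so it is enough to check it at the two ends of the range of $s$. At $s=1/7$ it is at most $\frac17+\sigma$, by~\eqref{epsbound}. At the upper end, in the two cases respectively, it is at most
\[0.825+\frac{0.085}{0.825}<0.9281<1-\frac2{28}\qquad\text{and}\qquad0.848+\frac{3/32}{0.848}<0.959<1-\frac2{50}.\qedhere\]
\end{proof}

Put $\ell=\min(\delta,1/k)$.

\begin{lemma}\label{cbound}
Every $x\in B$ satisfies $\sigma-2\eps\le c(x)\le1-\ell$.
\end{lemma}
\begin{proof}
By~\eqref{basic}, $c(x)=K-\theta(x)-\eta(x)\ge K-\sigma=\sigma-2\eps$. For the upper bound, let $m(a)=1-\nu(\Gamma(x,a)\cap A)$ for $a\in A$. We claim that
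\[1-\nu\bigl(\Gamma(x,a)\bigr)\ge2\ell-\frac{\ell^2}{m(a)}.\]
If $\Gamma(x,a)\subseteq A$, then the left-hand side is $m(a)$, and the claim is the AM--GM inequality. Otherwise the left-hand side is at least $2\delta\ge2\ell$, by Lemma~\ref{gap}.

Now sum the claim over $a\in A$ with weights $\nu(a)$, and apply Lemma~\ref{carowei} to the restriction of $G_x$ to $A$. We get $1-c(x)\ge2\ell-k\ell^2\ge\ell$.
\end{proof}

\subsection{Proof of the structure theorem}

We still have to account for the edges inside $B$. We charge each of them to those of its vertices for which $\gamma$ is small.

\begin{lemma}\label{final}
For at least one of the two values $c\in\{\sigma-2\eps,\ 1-\ell\}$ we have
\begin{equation}\label{key}
12K(1+\sigma)-36\sigma c\le(2+\sigma+3K-6c)_+^2.
\end{equation}
\end{lemma}
\begin{proof}
For $x\in B$ let
\[W(x)=\frac{(2+\sigma-3\gamma(x))_+}{3\sigma}.\]
If $xyz$ is an edge inside $B$, then $\gamma(x)+\gamma(y)+\gamma(z)\le2$ by~\eqref{threelinks}, and so $W(x)+W(y)+W(z)\ge1$. Summing over $E^*\cap B^3$ gives
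\[\sum_{x\in B}\nu(x)\eta(x)\le3\sum_{x\in B}\nu(x)W(x)\eta(x).\]
By~\eqref{basic} we have $\eta(x)=K-2c(x)+\gamma(x)$. Hence, by~\eqref{total}, there is an $x\in B$ with
\[\frac{K(1+\sigma)}{3\sigma}\le c(x)+W(x)\bigl(K-2c(x)+\gamma(x)\bigr).\]
For fixed $\gamma(x)$ the right-hand side is an affine function of $c(x)$. So the inequality remains true when $c(x)$ is replaced by a suitable endpoint $c$ of the interval in Lemma~\ref{cbound}. Finally, $u_+v\le(u+v)_+^2/4$ for all real $u$ and $v$, so
\[W(x)\bigl(K-2c+\gamma(x)\bigr)=\frac{(2+\sigma-3\gamma(x))_+\,(3K-6c+3\gamma(x))}{9\sigma}\le\frac{(2+\sigma+3K-6c)_+^2}{36\sigma}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{range} it is enough to rule out $1/2<\sigma\le1$. We show that in this range~\eqref{key} fails for both values of $c$.

Take first $c=\sigma-2\eps$. Since $K=2\sigma-2\eps$, inequality~\eqref{key} becomes
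\[0\le13\sigma^2-20\sigma+4+(48-36\sigma)\eps+36\eps^2.\]
As $0\le\eps\le\sigma/7$, the right-hand side is at most $(421\sigma^2-644\sigma+196)/49$. This convex function is negative at $\sigma=1/2$ and at $\sigma=1$, which is a contradiction.

Now take $c=1-\ell$. Then~\eqref{key} says that $\Phi(K)\le0$, where
\[\Phi(z)=12z(1+\sigma)-36\sigma(1-\ell)-(3z-4+\sigma+6\ell)_+^2.\]
The function $\Phi$ is increasing for $z\le2\sigma$. Indeed, $\sigma\le1$ and $\ell\le1/28$ imply that $6(7\sigma-4+6\ell)<12(1+\sigma)$. Since $K\le2\sigma$, it suffices to find some $z\le K$ with $\Phi(z)>0$. Write $\sigma=(1+y)/2$, so that $0<y\le1$.

\medskip
\emph{Case 1: $\ell=1/k$.} Here $\delta>0$, so $y\le1/2$. Take $z=(1-\ell)(3+y)^2/9$, which is at most $K$ by~\eqref{Klower}. Then
\begin{align*}
12z(1+\sigma)-36\sigma(1-\ell)&=(1-\ell)\left(6y^2+\tfrac23y^3\right),\\
3z-4+\sigma+6\ell&=(1-\ell)\left(2y+\tfrac13y^2\right)+3\ell-\tfrac12(1-y)\le\tfrac73(1-\ell)y,
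\end{align*}
where we used $3\ell<\frac14\le\frac12(1-y)$. Therefore $\Phi(z)\ge(1-\ell)y^2\left(6-\frac{49}9\right)>0$.

\medskip
\emph{Case 2: $\ell=\delta<1/k$.} Here $\delta<1/28$, so $y>3/7$. Take $z=3(3+y)^2/28$, which is at most $K$ by~\eqref{Klower}. Then
\[\Phi(z)=\frac9{14}\left(y^3+9y^2-y-1\right)+18(1+y)\ell-\left(\frac{9y^2+68y-17}{28}+6\ell\right)^2.\]
If $3/7<y\le1/2$, then $\ell=1/50$. The sum of the first two terms increases with $y$, and at $y=3/7$ it equals $\frac{468}{2401}+\frac{18}{35}>0.7$. The square is at most $\left(\frac{11}{16}+\frac3{25}\right)^2<0.66$. So $\Phi(z)>0$.

If $1/2<y\le1$, then $\ell=0$ and
\[784\,\Phi(z)=-81y^4-720y^3+218y^2+1808y-793.\]
This polynomial is concave on $[1/2,1]$, and takes the values $1127/16$ and $432$ at the two ends. Again $\Phi(z)>0$.

\medskip
Thus $\sigma=1/2$, and the theorem follows from Lemma~\ref{range}.
\end{proof}

\section{Results}

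\subsection{Forbidding cliques in links}

The structure theorem determines every large Lagrangian density of an $F_{3,2}$-free 3-graph.

\begin{theorem}\label{lagrangian}
If $G$ is $F_{3,2}$-free and $\lambda(G)\ge3/7$, then
\[\lambda(G)=\frac49\left(1-\frac1{\omega(G)}\right).\]
\end{theorem}
\begin{proof}
The lower bound is~\eqref{star}. For the upper bound, take an optimal weighting $\nu$ of total weight $1$, and delete the vertices of weight zero. This preserves $\lambda$ and does not increase $\omega$. By Theorem~\ref{structure}, the remaining vertices can be partitioned into sets $A$ and $B$, of weights $2/3$ and $1/3$, so that every edge has two vertices in $A$ and one in $B$. By the second part of Lemma~\ref{carowei},
\[\lambda(G)=3\sum_{x\in B}\nu(x)\,\nu(G_x\cap A^2)\le3\cdot\frac13\cdot\left(\frac23\right)^2\left(1-\frac1{\omega(G)}\right).\qedhere\]
\end{proof}

In particular $\lambda(G)<4/9$ for every $F_{3,2}$-free $G$, which recovers the bound $\pi(F_{3,2})\le4/9$ of~\cite{FPS1}. Our lower bounds come from subgraphs of the extremal configuration for $F_{3,2}$.

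\begin{construction}\label{con}
Let $t\ge3$. Partition $n$ vertices into a set $A$ of size $\lfloor2n/3\rfloor$ and a set $B$. For each $x\in B$ choose a balanced complete $(t-1)$-partite 2-graph $T_x$ on $A$. The choices for different $x$ need not agree. Take as edges all triples $xaa'$ with $x\in B$ and $aa'\in T_x$.
\end{construction}

Both $A$ and $B$ are independent, and each joint neighbourhood lies inside one of them, so this 3-graph is $F_{3,2}$-free. Links of vertices in $A$ are bipartite, and links of vertices in $B$ are $(t-1)$-partite, so it is also $J_t$-free. Its density is $\frac49\cdot\frac{t-2}{t-1}+o(1)$. For $t\ge8$ we thus have $\pi(J_t,F_{3,2})\ge8/21>3/8$, which answers~\cite[Question~1]{FRV} in the negative. Our main theorem shows that the construction is best possible for $t\ge29$.

\begin{theorem}\label{main}
For every $t\ge29$,
\[\pi(J_t,F_{3,2})=\frac49\cdot\frac{t-2}{t-1}.\]
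Moreover, for every such $t$ and every $n\ge1$,
\[\ex\bigl(n,\{J_t,F_{3,2}\}\bigr)\le\frac2{27}\cdot\frac{t-2}{t-1}\,n^3.\]
If $3(t-1)$ divides $2n$, then equality holds, and the extremal 3-graphs are exactly those of Construction~\ref{con}.
\end{theorem}
\begin{proof}
The lower bounds come from Construction~\ref{con}. Let $G$ be a $\{J_t,F_{3,2}\}$-free 3-graph on $n$ vertices, and put $d=\frac49\cdot\frac{t-2}{t-1}$. Then $\omega(G)\le t-1$ and $d\ge3/7$, so Theorem~\ref{lagrangian} gives $\lambda(G)\le d$. Hence $G$ has at most $dn^3/6$ edges.

If $G$ has exactly $dn^3/6$ edges, then the uniform weighting is optimal and $\lambda(G)=d$. By Theorem~\ref{structure} there is a set $A$ of size $2n/3$ that contains exactly two vertices of every edge. The link of each of the other $n/3$ vertices is a 2-graph on $A$ with no clique of order $t$. These links have on average $\frac{t-2}{t-1}|A|^2/2$ edges. By Tur\'an's theorem, each of them is a balanced complete $(t-1)$-partite 2-graph.
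\end{proof}

By monotonicity, Theorem~\ref{main} also gives $\pi(J_t,F_{3,2})\le3/7$ for every $t\le28$.

\subsection{An Erd\H os--Stone theorem above $3/7$}

Falgas-Ravry and Vaughan~\cite[Section~3.3]{FRV} showed that nonprincipality occurs among 3-graphs with independent neighbourhoods. This rules out an analogue of the Erd\H os--Stone Theorem valid at all densities. Their example has density $12/49$, and we now show that such an analogue does hold at high densities.

For a family $\mathcal F$, let $\tau(\mathcal F)$ be the least $t\ge2$ such that some member of $\mathcal F$ is a subgraph of a blow-up of $J_t$. If there is no such $t$, put $\tau(\mathcal F)=\infty$.

\begin{theorem}\label{ES}
Let $\mathcal F$ be a family of 3-graphs containing $F_{3,2}$. If $\tau(\mathcal F)\ge29$, then
\[\pi(\mathcal F)=\frac49\left(1-\frac1{\tau(\mathcal F)-1}\right),\]
where $1/\infty$ is read as $0$. If $\tau(\mathcal F)\le28$, then $\pi(\mathcal F)\le3/7$.
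\end{theorem}
\begin{proof}
For $2\le k<\tau(\mathcal F)$, every blow-up of $J_k$ is $\mathcal F$-free. A suitable blow-up has density $\frac49(1-\frac1k)+o(1)$, which gives the lower bound. If $\tau(\mathcal F)=\infty$, the upper bound is $\pi(F_{3,2})\le4/9$.

Otherwise let $t=\tau(\mathcal F)$, and choose $F\in\mathcal F$ contained in a blow-up of $J_t$. We use the standard supersaturation and blow-up theorems (see~\cite[Section~2]{Keevash}). A large $F_{3,2}$-free 3-graph whose density exceeds $\pi(J_t,F_{3,2})$ by a constant contains $\Omega(n^{t+1})$ copies of $J_t$. It therefore contains any fixed blow-up of $J_t$, and hence $F$. So $\pi(\mathcal F)\le\pi(J_t,F_{3,2})$, and Theorem~\ref{main} completes the proof.
\end{proof}

Together with Theorem~\ref{main}, this gives the description of the Tur\'an densities in $[3/7,1]$ stated in the introduction. Since $\tau$ of a family is the minimum of $\tau$ over its members, it also shows that nonprincipality disappears above $3/7$.

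\begin{corollary}
If $\mathcal F$ is non-empty and $\pi(F,F_{3,2})>3/7$ for every $F\in\mathcal F$, then
\[\pi(\mathcal F\cup\{F_{3,2}\})=\min_{F\in\mathcal F}\pi(F,F_{3,2}).\]
\end{corollary}

\subsection{Instability}

The Tur\'an problem for $\mathcal F$ is \emph{stable} if there is one sequence of 3-graphs $(G_n)$ with the following property: every $\mathcal F$-free 3-graph on $n$ vertices of density $\pi(\mathcal F)-o(1)$ can be made isomorphic to $G_n$ by changing $o(n^3)$ edges. The first finite family shown to be unstable is due to Liu and Mubayi~\cite{LM}. Hou, Li, Liu, Mubayi and Zhang~\cite{HLLMZ} found finite families for which no finite list of sequences suffices, and Li and Liu~\cite{LL} recently found a single 3-graph with this property.

The pairs $\{J_t,F_{3,2}\}$ behave in the same way. The idea of giving different vertices different partitions as their links appears in the crossed blow-ups of~\cite{HLLMZ}. We tell the resulting 3-graphs apart by their squared codegrees, as is done in~\cite{LL}.

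\begin{theorem}
Let $t\ge29$. For each $j\ge1$ there is a sequence $(G^j_n)$ of $\{J_t,F_{3,2}\}$-free 3-graphs, of order $n$ and density $\pi(J_t,F_{3,2})+o(1)$, such that for any fixed $i\ne j$ the edit distance between $G^i_n$ and $G^j_n$ is $\Omega(n^3)$. In particular, \cite[Conjecture~4]{FRV} is false.
\end{theorem}
\begin{proof}
Put $k=t-1$, and take $A$ and $B$ as in Construction~\ref{con}. Split $A$ as evenly as possible into $k^j$ classes indexed by $[k]^j$, and split $B$ as evenly as possible into classes $B_1,\dots,B_j$. In $G^j_n$, the link of $x\in B_h$ joins two vertices of $A$ when their indices differ in coordinate $h$. Each such link is complete $k$-partite and balanced up to $O(1)$ vertices. So $G^j_n$ is $\{J_t,F_{3,2}\}$-free, and by Theorem~\ref{main} it is asymptotically extremal.

Let $Q(G)$ be the sum of $|\Gamma(u,v)|^2$ over all unordered pairs of vertices. Pairs inside $B$ contribute nothing to $Q(G_n^j)$. Up to $o(n^4)$, the contribution of the pairs between $A$ and $B$ does not depend on $j$. There are $(\frac29+o(1))n^2$ pairs inside $A$. A random one has codegree $\frac n{3j}Z+O(1)$, where $Z$ is asymptotically binomial with parameters $j$ and $1-1/k$. Hence
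\[Q(G^j_n)=\left(C_k+\frac{2(k-1)}{81k^2j}+o(1)\right)n^4,\]
where $C_k$ depends only on $k$. The quantity $Q$ is invariant under isomorphism, and changing one edge alters it by at most $6n$. The theorem follows.
\end{proof}

\section{Concluding remarks}

\subsection{The limits of the method}

Our argument does not determine $\pi(J_t,F_{3,2})$ for $6\le t\le28$. The main obstacle is Lemma~\ref{gap}. As $\lambda$ decreases, $\eps$ grows and the bound in Lemma~\ref{many} weakens, until the gap is too small for Lemma~\ref{cbound} to be useful. We have not optimised the constant $3/7$, but we expect that reaching the true threshold will need a new idea. That threshold is at least $3/8$: the complete 3-graph $K_4$ is $F_{3,2}$-free and has Lagrangian density $3/8$, yet no set meets each of its edges in exactly two vertices.

The optimal weighting in Theorem~\ref{structure} cannot be replaced by a minimum degree condition. Take all triples with two vertices in $A$ and one in $B$, where $|A|=2|B|$ is large. Add a vertex $u$ that forms an edge with every pair between $A$ and $B$, and vertices $v$ and $w$ that each form an edge with every pair inside $A$. Finally add the edge $uvw$. All joint neighbourhoods are independent, and the minimum degree is $(\frac49+o(1))\binom n2$. But a set meeting every edge in exactly two vertices would have to be $A\cup\{u\}$, and this fails for $uvw$.

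\subsection{The remaining cases}

We believe that $3/8$ is the true threshold.

\begin{conjecture}\label{conj}
The conclusion of Theorem~\ref{structure} holds whenever $\lambda(G)>3/8$.
\end{conjecture}

By the arguments of Section~3.1, and since blow-ups of $K_4$ are $\{J_4,F_{3,2}\}$-free~\cite{FRV}, Conjecture~\ref{conj} would imply that
\[\pi(J_t,F_{3,2})=\max\left(\frac38,\ \frac49\cdot\frac{t-2}{t-1}\right)\qquad\text{for all }t\ge4.\]
The extremal configuration would then change between $t=7$ and $t=8$.

\subsection{Summary of bounds and constructions}

The table below collects what is now known about $\pi(J_t,F_{3,2})$.

\begin{center}
{\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
$t$ & Lower bound & Upper bound & Best known construction\\
\hline
$3$ & $5/18$ & $5/18$~\cite{FRV} & Blow-up of a 6-vertex design; see~\cite{FRV}.\\
$4,5$ & $3/8$ & $3/8$~\cite{FRV} & Blow-up of $K_4$.\\
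$6,7$ & $3/8$ & $3/7$ & Blow-up of $K_4$.\\
$8,\dots,28$ & $\frac49\cdot\frac{t-2}{t-1}$ & $3/7$ & Construction~\ref{con}.\\
$\ge29$ & $\frac49\cdot\frac{t-2}{t-1}$ & $\frac49\cdot\frac{t-2}{t-1}$ & Construction~\ref{con}; unstable.\\
\hline
\end{tabular}}
\end{center}

\end{document}
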